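\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks[3]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ov}{\overline}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\an}[1]{\langle #1\rangle}

\title{\textbf{Boundary regularity of Hessian eigenfunctions\\
with degenerate linearization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

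\begin{document}
\maketitle

\begin{abstract}
We prove that a real or complex $k$-Hessian eigenfunction, $2\leq k\leq n$,
is smooth up to the boundary as soon as its tangential Hessian is almost
nonnegative on one hypersurface parallel and close to the boundary. In
particular, $C^2$ regularity implies $C^\infty$ regularity. The domain need
only satisfy the hypothesis of the existence theory, and the linearized
operator may degenerate. We verify the criterion, and hence obtain global
smoothness, for the complex Monge--Amp\`ere eigenfunction on uniformly convex
domains in $\CC^2$, and for complex $k$-Hessian eigenfunctions with $k<n$ on
strongly pseudoconvex domains.
\end{abstract}

\section{Introduction}

Let $\KK$ be $\R$ or $\CC$, and identify $\KK^n$ with $\R^N$. For
$M\in\Sym(N)$, put
\[
H(M)=M\quad(\KK=\R),\qquad H(M)=\tfrac12(M+J^TMJ)\quad(\KK=\CC),
\]
where $J$ is the complex structure. Then $H(M)$ is a self-adjoint operator on
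$\KK^n$. In the complex case, the $n$ eigenvalues of $H(D^2u)$ are twice those
of $(u_{i\bar j})$. Fix $2\leq k\leq n$, write $\sigma_j$ for the elementary
symmetric functions of the eigenvalues, and set
\[
F(M)=\sigma_k(H(M)),\qquad
\Gamma=\{M:\sigma_j(H(M))>0,\ 1\leq j\leq k\}.
\]
We call a smooth bounded domain $\Omega$ \emph{admissible} if it has a smooth
defining function $\rho$ with $D^2\rho\in\Gamma$ on $\ov\Omega$. This is strict
$(k-1)$-convexity when $\KK=\R$. When $\KK=\CC$, it holds for every strongly
pseudoconvex domain. We study the eigenvalue problem
\begin{equation}\label{eq:eigen}
\begin{cases}
F(D^2u)=\lambda(-u)^k,\quad D^2u\in\Gamma&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with the normalization $\min u=-1$.

On an admissible domain, \eqref{eq:eigen} has a unique solution $(\lambda,u)$
with $u\in C^\infty(\Omega)\cap C^{1,1}(\ov\Omega)$. In the real case this is
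due to Lions \cite{Lions} for $k=n$ and to Wang \cite{Wang94} in general. The
complex Monge--Amp\`ere eigenfunction was constructed by Badiane and Zeriahi
\cite{BZ}. Chu, Liu and McCleerey \cite{CLM} treated all complex Hessian
operators and proved the $C^{1,1}$ bound. The equation degenerates on
$\partial\Omega$, and these works leave higher boundary regularity open.

Global smoothness is known for real equations on uniformly convex domains.
For $k=n=2$ it was proved by Hong, Huang and Wang \cite{HHW}. For $k=n$ in any
dimension, Savin \cite{SavinBoundary} proved that $u\in C^2(\ov\Omega)$. Le and
Savin \cite{LS} passed from $C^2$ to $C^\infty$ by using a partial Legendre
transform to reach a fixed Grushin operator. For $k<n$, Qiu and Yan \cite{QY}
recently showed that the linearization is uniformly elliptic, and deduced
smoothness.

Neither mechanism is available on a general admissible domain. By
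\cite[Example~1.5]{QY}, uniform ellipticity already fails for the real
$2$-Hessian equation on a convex, strictly mean convex domain in $\R^3$. The
rate of degeneration then depends on the solution, so there is no fixed model
operator. For the complex Monge--Amp\`ere equation the linearization
degenerates at every boundary point, and there is no partial Legendre transform
that straightens it.

Our first result applies in all these situations. Let $d$ be the distance to
$\partial\Omega$. Near the boundary, write $\nu=Dd$, $\Pi=I-\nu\otimes\nu$,
$v_\nu=Dv\cdot\nu$, and
\begin{equation}\label{eq:N}
\cN[v]=\Pi\,D^2v\,\Pi-v_\nu D^2d.
\end{equation}
This is the intrinsic Hessian of $v$ on the level sets of $d$. It vanishes on
$\partial\Omega$ whenever $v\in C^2(\ov\Omega)$ does.

\begin{theorem}\label{thm:main}
Let $\KK=\R$ or $\CC$, let $2\leq k\leq n$, and let $u$ be the eigenfunction of
an admissible domain $\Omega\subset\KK^n$. There are $\delta_0,T_0>0$, depending
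only on $\Omega$ and $F$, such that the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $u\in C^\infty(\ov\Omega)$.
\item $u\in C^2(\ov\Omega)$.
\item For some $T\in(0,T_0]$, we have $\cN[u]\geq-\delta_0\Pi$ on $\{d=T\}$.
\end{enumerate}
\end{theorem}

Condition (iii) is one-sided, and it involves only a compact subset of
$\Omega$, where $u$ is already known to be smooth. We verify it in two cases.

\begin{theorem}\label{thm:complex}
Let $\Omega\subset\CC^n$ be a smooth bounded domain. Suppose that either
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $2\leq k<n$ and $\Omega$ is strongly pseudoconvex, or
\item $k=n=2$ and $\Omega$ is uniformly convex.
\end{enumerate}
Then the complex $k$-Hessian eigenfunction belongs to $C^\infty(\ov\Omega)$.
\end{theorem}

Part (ii) appears to be the first global smoothness theorem for the complex
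Monge--Amp\`ere eigenfunction on domains without symmetry. We do not prove that
condition (iii) of Theorem~\ref{thm:main} always holds. For the complex
Monge--Amp\`ere equation with $n\geq3$ or on a nonconvex domain, and for real
equations on general admissible domains, this paper only reduces smoothness to
that condition.

The next example shows why the classification of boundary limits in \cite{QY}
has no degenerate analogue, and why one hypersurface can be enough.

\begin{example}
Let $\KK=\R$ and $k=n=2$. For a smooth convex Lipschitz function $\psi$ on $\R$,
put
\[
U(y,t)=\sup_{\eta}\bigl\{y\eta-\tfrac12\eta^2-t\psi(\eta)\bigr\},\qquad t\geq0.
\]
Then $U$ is convex, $D^2U$ is bounded, $\det D^2U=0$, and $U(y,0)=y^2/2$.
However, $U_t(\cdot,0)=-\psi$, so $U$ is not quadratic in general. At the
maximizing $\eta$ we have $U_{yy}=(1+t\psi''(\eta))^{-1}$. Hence the bound
$U_{yy}\geq1/2$ on one line $t=T$ holds in the whole strip below it. It also
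gives the third derivative bound $0\leq\psi''\leq1/T$ on the boundary.
\end{example}

The proof of Theorem~\ref{thm:main} rests on an algebraic estimate,
Lemma~\ref{lem:structure}. If the trace of the Newton tensor is bounded below,
then all higher derivatives of $F$ are controlled by the degenerate norm that
this tensor defines. It follows that $\cN$ satisfies a closed system of
differential inequalities with quadratic growth in the same norm. Since $\cN$
has zero boundary values, smallness of $\cN$ gives boundary estimates for third
derivatives. Bernstein's method then controls all higher derivatives. The use
of small oscillation for systems with quadratic growth goes back to
Ladyzhenskaya and Ural'tseva \cite{LU}. No subelliptic estimate is needed.

These are a priori estimates, so we apply them to nondegenerate approximations
of $u$. The difficulty is that the approximations inherit no smallness near the
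boundary, even when $u\in C^2(\ov\Omega)$. Concavity gives an upper bound for
$\cN$, as in the estimates of Krylov and of Ivochkina, Trudinger and Wang; see
\cite{ITW}. For the lower bound we use a three-point maximum principle of
Korevaar's type \cite{Korevaar}. At a maximum, the upper bound forces $\cN$ to be
small at the two outer points. At the middle point only admissibility is used.

Earlier regularity criteria for degenerate equations include that of Xu and
Zuily \cite{XZ}, which assumes several more derivatives and a bracket condition.
Rios, Sawyer and Wheeden \cite{RSW} proved interior smoothness of $C^2$ solutions
of certain degenerate real Monge--Amp\`ere equations.

For Theorem~\ref{thm:complex}(i) we follow the plan of \cite{QY}: dilate at the
boundary, classify the limits, and apply Savin's small perturbation theorem. Our
classification is different, and uses the upper bound for $\cN$. For part (ii)
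we estimate second differences of the Legendre transform of $-\log(-u)$ along
the action of $SU(2)$. Strict convexity of $-\log(-u)$ in $\CC^2$ is due to
Zhang and Zhou, as reported in \cite[Section~1]{Wu}; see \cite{CLMa} for the
complex $2$-Hessian operator. We include a proof of it.

Section~\ref{sec:algebra} contains the matrix estimates. We control the
tangential Hessian in Section~\ref{sec:tangential} and finish the proof of
Theorem~\ref{thm:main} in Section~\ref{sec:higher}.
Theorem~\ref{thm:complex} is proved in Section~\ref{sec:complex}.

\section{Algebraic preliminaries}\label{sec:algebra}

We write $|X|$ for the Euclidean norm of a tensor, $X:Y=\tr(XY)$, and
$X(\xi,\eta)=X\xi\cdot\eta$. Let $a(M)=(\partial F/\partial M_{ij})$. This is the
Newton tensor of order $k-1$ of $H(M)$, multiplied by $1/2$ when $\KK=\CC$. In
that case it commutes with $J$. The cone $\Gamma$ is convex, $a>0$ on $\Gamma$,
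and $F^{1/k}$ is concave on $\Gamma$. We shall use Euler's identity and
G\aa rding's inequality
\begin{equation}\label{eq:garding}
a(M):M=kF(M),\qquad
a(M):M'\geq kF(M)^{1-1/k}F(M')^{1/k}\qquad(M,M'\in\ov\Gamma);
\end{equation}
see \cite{Wang09}. For a unit vector $\nu$, the operator $H(\nu\otimes\nu)$ has
rank one over $\KK$. Therefore
\begin{equation}\label{eq:rankone}
F(M+s\,\nu\otimes\nu)=F(M)+s\,a(M)(\nu,\nu),
\end{equation}
and $a(M)(\nu,\nu)$ depends only on the restriction of the form $M$ to
$\nu^\perp$.

In the next two lemmas we assume
\begin{equation}\label{eq:regime}
M\in\ov\Gamma,\qquad |M|\leq K,\qquad a=a(M),\qquad |\nu|=1,\qquad
a(\nu,\nu)\geq c_0>0.
\end{equation}
Constants depend only on $n,K,c_0$. For $X\in\Sym(N)$, define
\[
\an X=|X\sqrt a|.
\]
Clearly $|a:X|\leq C\an X\leq C|X|$.

\begin{lemma}\label{lem:structure}
Under \eqref{eq:regime},
\begin{equation}\label{eq:sqrtF}
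F(M)^{1/2}|X|\leq C\an X.
\end{equation}
Moreover, for every $j\geq2$,
\begin{equation}\label{eq:structure}
\bigl|D^jF(M)[X_1,\dots,X_j]\bigr|
\leq C\sum_{p<q}\an{X_p}\an{X_q}\prod_{i\ne p,q}|X_i|
+C\sum_p|a:X_p|\prod_{i\neq p}|X_i|.
\end{equation}
\end{lemma}

\begin{proof}
Since $|H(X)|\leq|X|$, $\an{H(X)}\leq\an X$ and $a:H(X)=a:X$, we may assume that
all matrices are self-adjoint over $\KK$. Diagonalize $M$, with eigenvalues
$\kappa=(\kappa_1,\dots,\kappa_n)$, and let $\kappa|i$ be obtained by deleting
$\kappa_i$. Up to a fixed factor, the eigenvalues of $a$ are
$a_i=\sigma_{k-1}(\kappa|i)$.

If some $a_i$ vanishes, then $\kappa\geq0$ and exactly $k-1$ of its entries are
positive. This is clear for $k=n$. For $k<n$ it is \cite[Theorem~2.5]{TWX}; see
also \cite[Lemma~2.1(i)]{QY}. By \eqref{eq:regime}, the positive entries are
bounded below. Given $\eta>0$, compactness leaves two cases. Either
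$a\geq c(\eta)I$, and the lemma is trivial, or, after reordering,
\[
\kappa=(\kappa',\mu),\qquad \kappa'\in\R^{k-1},\qquad
\kappa'_i\geq c,\qquad |\mu|\leq\eta,
\]
with $c$ independent of $\eta$. Consider the second case, and put
$\omega^2=F(M)+|\mu|^2$.

For a matrix $A$ of size $k-1$,
\begin{equation}\label{eq:block}
\sigma_k(\diag(A,\mu))=\det A\,\sigma_1(\mu)
+\sum_{i\geq2}\sigma_{k-i}(A)\sigma_i(\mu).
\end{equation}
Taking $A=\diag\kappa'$, we see that $|\sigma_i(\mu)|\leq C\omega^2$ for every
$i\geq1$. Hence
$-2\sigma_2(\mu)=|\mu|^2-\sigma_1(\mu)^2\geq|\mu|^2-C\eta\omega^2$. For $i<k$,
\[
\kappa_ia_i=F(M)-\sigma_k(\kappa|i)
=F(M)-\sigma_{k-2}(\kappa'|i)\sigma_2(\mu)+O(|\mu|^3)\geq c\omega^2
\]
once $\eta$ is fixed small enough. For $i\geq k$,
$a_i=\sigma_{k-1}(\kappa')+O(\eta)\geq c$. Write $X=X'+X''$, where $X'$ is the
upper left block of size $k-1$. We have shown that
\begin{equation}\label{eq:split}
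|X''|+\omega|X'|\leq C\an X,
\end{equation}
which implies \eqref{eq:sqrtF}.

The derivative of $\sigma_k$ at $\diag(A,\mu)$ in the direction $X''$ is
\begin{equation}\label{eq:first}
\det A\,\tr_\KK X''+R(A),
\end{equation}
where $R$ is a polynomial with coefficients $O(\omega|X''|)$. By
\eqref{eq:block}, the derivative in the direction $X'$ is $O(\omega^2|X'|)$.
Consequently,
\begin{equation}\label{eq:trace}
|\tr_\KK X''|\leq C\bigl(|a:X|+\omega\an X\bigr).
\end{equation}

Now expand the left side of \eqref{eq:structure} using $X_p=X_p'+X_p''$. Terms
with at least two double-primed arguments are bounded by \eqref{eq:split}. By
\eqref{eq:block}, the term with none is at most $C\omega^2\prod_i|X_i'|$. By
\eqref{eq:first} and \eqref{eq:trace}, the term whose only double-primed
argument is $X_p''$ is at most
\[
C\bigl(|a:X_p|+\omega\an{X_p}\bigr)\prod_{i\ne p}|X_i'|.
\]
Since $j\geq2$, another use of \eqref{eq:split} proves \eqref{eq:structure}.
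\end{proof}

The next lemma recovers normal components from tangential ones.

\begin{lemma}\label{lem:normal}
Assume \eqref{eq:regime} and let $\Pi=I-\nu\otimes\nu$. Then
\begin{gather}
\an X\leq C\bigl(|\Pi X\sqrt a|+|a:X|\bigr),\label{eq:normal1}\\
|\Pi X|\leq C\bigl(|\Pi X\Pi|+|\Pi X\sqrt a|\bigr),\qquad
|X|\leq C\bigl(|\Pi X\Pi|+\an X\bigr).\label{eq:normal2}
\end{gather}
\end{lemma}

\begin{proof}
Let $W=a\nu/a(\nu,\nu)$. Then $|W|\leq C$, $\nu=W-\Pi W$, and
\[
a=a(\nu,\nu)\,W\otimes W+a',\qquad a'\geq0,\qquad a'\nu=0.
\]
Thus $\an X$ is comparable to $|XW|+|X\sqrt{a'}|$, and $e=|\Pi X\sqrt a|$ is
comparable to $|\Pi XW|+|\Pi X\sqrt{a'}|$. Together with $\nu=W-\Pi W$, this
gives \eqref{eq:normal2}. For \eqref{eq:normal1}, it remains to bound the
components along $W$. We have $|\sqrt{a'}XW|\leq Ce$ and
\[
c_0|X(W,W)|\leq|a:X|+|a':X|\leq|a:X|+Ce.\qedhere
\]
\end{proof}

The last lemma is an inverse convexity property in the sense of \cite{ALL}. It
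is used only in Section~\ref{sec:C2}.

\begin{lemma}\label{lem:inverse}
Let $\KK=\CC$ and $k=n=2$. For $y\in\R^4$ and $\lambda\geq0$, the set
\[
\mathcal S(y,\lambda)=\{P\in\Sym(4):P>0,\ F(P^{-1}-y\otimes y)\leq\lambda\}
\]
is convex.
\end{lemma}

\begin{proof}
Choose a unitary basis with $y\in\CC e_2$, and write $H=H(P^{-1})$. The defining
inequality reads
\[
\frac{\det H}{H_{11}}-\frac{\lambda}{H_{11}}\leq\frac{|y|^2}2.
\]
The matrix $H^{-1}$ is the harmonic mean of $P$ and $J^TPJ$. Hence
\[
H^{-1}(\xi,\xi)=\tfrac12\min_{\xi_1+\xi_2=2\xi}
\bigl\{P(\xi_1,\xi_1)+P(J\xi_2,J\xi_2)\bigr\}
\]
is concave in $P$. It follows that $\det H/H_{11}=1/H^{-1}(e_2,e_2)$ is convex in
$P$, and that $1/H_{11}=\min_{z\in\CC}H^{-1}(e_1+ze_2,e_1+ze_2)$ is concave
in $P$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the tangential Hessian}
\label{sec:tangential}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. We prove
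(iii)$\Rightarrow$(i).

We use the approximation by which the eigenfunction is constructed in
\cite{Wang94} and \cite{CLM}, following \cite{Lions}. There are
$\lambda_l\to\lambda$, $\varepsilon_l\downarrow0$, a constant $K$, and
$u_l\in C^\infty(\ov\Omega)$ such that
\begin{equation}\label{eq:approx}
\begin{gathered}
F(D^2u_l)=\lambda_l(\varepsilon_l-u_l)^k,\quad D^2u_l\in\Gamma
\quad\text{in }\ov\Omega,\qquad u_l=0\quad\text{on }\partial\Omega,\\
\|u_l\|_{C^2(\ov\Omega)}\leq K,\qquad
u_l\to u\quad\text{in }C^1(\ov\Omega)\text{ and in }C^\infty_{\rm loc}(\Omega).
\end{gathered}
\end{equation}
We shall bound all derivatives of $v=u_l$ independently of $l$, for large $l$.
Write
\[
g=\lambda_l^{1/k}(\varepsilon_l-v),\qquad f=g^k,\qquad
L=a^{ij}(D^2v)\partial_{ij},\qquad \cN=\cN[v].
\]
Then $g$ is bounded in $C^2$, $|Df|\leq Cf^{1/2}$, and $|\Pi Dv|\leq Cd$. In this
section, $c$ and $C$ are independent of $l$ and of the parameters $\delta,T$
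below. Since $D^2\rho-cI\in\Gamma$, \eqref{eq:garding} gives
\begin{equation}\label{eq:barrier}
L\rho\geq c\tr a,\qquad \tr a\geq cg^{k-1}.
\end{equation}

On $\partial\Omega$ we have $v_\nu D^2d=(v_\nu/\rho_\nu)\Pi D^2\rho\,\Pi$. The
Hopf lemma for the subharmonic function $u$ shows that $v_\nu/\rho_\nu\geq c$ for
large $l$. Also $a(D^2\rho)>0$. By the observation after \eqref{eq:rankone},
there are $c_0,\delta_1>0$ such that, at every point with $d\leq\delta_1$ and for
every $M\in\Sym(N)$,
\begin{equation}\label{eq:nonchar}
|\Pi M\Pi-v_\nu D^2d|\leq\delta_1
\quad\Longrightarrow\quad a(M)(\nu,\nu)\geq c_0.
\end{equation}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Near $\partial\Omega$, we have $\cN\leq Cd^{1/2}\Pi$. The same holds for $\cN[u]$.
\end{lemma}

\begin{proof}
Fix $q\in\partial\Omega$, a unit vector $e\perp\nu(q)$, and $0<s\leq1$. By
concavity and \eqref{eq:barrier},
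\[
Lv_{ee}\geq kg^{k-1}g_{ee}\geq-C\tr a.
\]
Since $\cN=0$ on $\partial\Omega$, we have there
\[
v_{ee}(x)\leq v_{ee}(q)+C|x-q|\leq v_{ee}(q)+C\bigl(s+s^{-1}|x-q|^2\bigr).
\]
The maximum principle and \eqref{eq:barrier} give
\[
v_{ee}\leq v_{ee}(q)+C\bigl(s+s^{-1}|x-q|^2\bigr)-C's^{-1}\rho
\quad\text{in }\Omega.
\]
Take $x=q+t\nu(q)$ and $s=t^{1/2}$. At this point,
$v_\nu D^2d(e,e)=v_{ee}(q)+O(t)$. This proves the bound for $v$, and we let
$l\to\infty$ to obtain it for $u$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For every sufficiently small $\delta>0$, there are $\delta_0,T_0>0$,
independent of $l$, with the following property. If $T\leq T_0$ and
$\cN\geq-2\delta_0\Pi$ on $\{d=T\}$, then
\[
|\cN|\leq C\delta\quad\text{in }\{d\leq T\}.
\]
\end{proposition}

\begin{proof}
We take $T_0\leq\delta^2$. For $y\in\partial\Omega$, put $\Psi(y,t)=y+t\nu(y)$ and
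$w=v\circ\Psi$. In geodesic normal coordinates on $\partial\Omega$,
\begin{equation}\label{eq:w}
|D_yw|\leq Ct,\qquad |D^2w|\leq C,\qquad
w_{\alpha\beta}=\cN(\Psi_\alpha,\Psi_\beta)+O(t).
\end{equation}
In particular, $D_y^2w\leq C\delta I$ by Lemma~\ref{lem:upper}.

For $\xi\in T_y\partial\Omega$ of length $r\leq\delta$, let
$y_\pm=\exp_y(\pm\xi)$. For $0\leq t\leq T$, define
\[
\Phi(y,\xi,t)=2w(y,t)-w(y_+,t)-w(y_-,t)-\Lambda(t)r^2,\qquad
\Lambda(t)=\delta\Bigl(2-\frac{t^2}{T^2}\Bigr).
\]
It suffices to prove $\Phi\leq0$. Indeed, letting $\xi\to0$ then gives
$\cN\geq-C\delta\Pi$.

We have $\Phi\leq0$ at $t=0$. At $t=T$, the hypothesis and \eqref{eq:w} give
$\Phi\leq(C\delta_0+CT-\delta)r^2$. At $r=\delta$, we have
$\Phi\leq CT\delta-\delta^3$. Choose $\delta_0,T_0$ so that both bounds are
nonpositive. Suppose that $\Phi$ has a positive maximum. It is then attained
where $0<t<T$ and $0<r<\delta$.

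\medskip
\noindent\emph{The conditions at the maximum.}
Use normal coordinates at the maximizing $y$, and write $Y=(y,t)$ and
$Y_\pm=(y_\pm,t)$. In these coordinates $y_\pm=y\pm\xi+\beta_\pm(y,\xi)$, where
$\beta_\pm$ are smooth and vanish to second order at $\xi=0$. The first
derivatives of $\Phi$ in $Y$ vanish, so
\begin{equation}\label{eq:firstorder}
|2Dw(Y)-Dw(Y_+)-Dw(Y_-)|\leq Cr^2/T.
\end{equation}

Now vary $(Y,\xi)$ along a line with direction $(\eta,\zeta)$, where
$\eta\in\R^N$ and $\zeta\in\R^{N-1}\times\{0\}$. Then
\[
|\dot Y_\pm-(\eta\pm\zeta)|\leq Cr(r|\eta|+|\zeta|),\qquad
|\ddot Y_\pm|\leq C(r|\eta|+|\zeta|)^2,
\]
and $\ddot Y_\pm$ has no $t$-component. Also,
\[
\begin{aligned}
(\Lambda r^2)^{\cdot\cdot}
&\leq-\frac{2\delta r^2}{T^2}\eta_t^2
+\frac{C\delta r}T|\eta_t|(r|\eta|+|\zeta|)+C\delta(r|\eta|+|\zeta|)^2\\
&\leq-\frac{\delta r^2}{T^2}\eta_t^2+C\delta(r|\eta|+|\zeta|)^2.
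\end{aligned}
\]
Let $S_0$ and $S_\pm$ be the coordinate Hessians of $w$ at $Y$ and $Y_\pm$. From
$\ddot\Phi\leq0$, \eqref{eq:w} and $r\leq\delta$, we obtain
\begin{equation}\label{eq:secondorder}
2S_0(\eta,\eta)+\frac{\delta r^2}{T^2}\eta_t^2
\leq\sum_\pm S_\pm(\eta\pm\zeta,\eta\pm\zeta)
+C\delta|\zeta|^2+\frac C\delta r^2|\eta|^2.
\end{equation}

First take $\eta=0$. The sum of the tangential blocks of $S_+$ and $S_-$ is at
least $-C\delta I$, while each block is at most $C\delta I$. Hence
\begin{equation}\label{eq:endpoints}
|D_y^2w(Y_\pm)|\leq C\delta.
\end{equation}
Put $\bar S=\frac12(S_++S_-)$ and $S'=\frac12(S_+-S_-)$. The sum in
\eqref{eq:secondorder} is at most
$2\bar S(\eta,\eta)+4S'(\eta,\zeta)+C\delta|\zeta|^2$. Minimizing in $\zeta$
yields
\begin{equation}\label{eq:gain}
(\bar S-S_0)(\eta,\eta)\geq\frac c\delta|(S'\eta)_y|^2
+\frac{\delta r^2}{2T^2}\eta_t^2-\frac C\delta r^2|\eta|^2,
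\end{equation}
where the subscript $y$ denotes the first $N-1$ components.

\medskip
\noindent\emph{Return to Euclidean coordinates.}
Let $M_0$ and $M_\pm$ be the values of $D^2v$ at $\Psi(Y)$ and $\Psi(Y_\pm)$. We
use the same subscripts for $f$ and $g$. Set
\[
\bar M=\tfrac12(M_++M_-)\in\Gamma,\qquad X=\tfrac12(M_+-M_-),\qquad
a=a(\bar M),
\]
and evaluate $\nu$ and $\Pi$ at $\Psi(Y)$. By \eqref{eq:endpoints},
\eqref{eq:w} and $r\leq\delta$,
\begin{equation}\label{eq:smallblock}
|\Pi\bar M\Pi-v_\nu D^2d|+|\Pi X\Pi|\leq C\delta.
\end{equation}
For small $\delta$, \eqref{eq:nonchar} shows that $\bar M$ satisfies
\eqref{eq:regime}.

We have $D^2v\circ\Psi=P^TD^2w\,P+R\cdot Dw$, where $P=(D\Psi)^{-1}$ and $R$ are
smooth. Moreover, $P(Y_\pm)=P(Y)(I\pm\Theta)+O(r^2)$ with $|\Theta|\leq Cr$.
Using \eqref{eq:firstorder} and writing $P=P(Y)$, we find
\[
X=P^TS'P+O(r),\qquad
\bar M-M_0=P^T(\bar S-S_0)P+\Theta^TX+X\Theta+O(r^2/T).
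\]
Apply \eqref{eq:gain} to the columns $\eta$ of $P\sqrt a$ and add. The sum of
$\eta_t^2$ is $a(\nu,\nu)$, and $P^{-1}$ maps $\R^{N-1}\times\{0\}$ onto
$\nu^\perp$. With $e=|\Pi X\sqrt a|$, and after decreasing $T_0$, this gives
\begin{equation}\label{eq:below}
a:(\bar M-M_0)\geq\frac c\delta e^2+\frac{c\delta}{T^2}r^2-Cr\an X.
\end{equation}

\medskip
\noindent\emph{Use of the equation.}
The left side of \eqref{eq:below} is bounded, so $e\leq C\delta^{1/2}$. By
\eqref{eq:normal2} and \eqref{eq:smallblock},
$X=s\,\nu\otimes\nu+O(\delta^{1/2})$ for some bounded $s$. Since
$F(\bar M\pm X)=f_\pm$ and $|f_+-f_-|\leq Cr$, \eqref{eq:rankone} gives
$|s|\leq C\delta^{1/2}$. Thus
\begin{equation}\label{eq:Xsmall}
|X|\leq C\delta^{1/2}.
\end{equation}

Expand $f_\pm=F(\bar M\pm X)$ in powers of $X$. By \eqref{eq:structure} and
\eqref{eq:Xsmall}, for small $\delta$ the odd and even parts give
\begin{equation}\label{eq:oddeven}
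|a:X|\leq|f_+-f_-|+C\an X^2,\qquad
F(\bar M)-\frac{f_++f_-}2\leq C\an X^2+C|a:X||X|.
\end{equation}
The first inequality, \eqref{eq:normal1} and \eqref{eq:Xsmall} imply
$\an X\leq C(e+r)$.

Let $G=F(\bar M)^{1/k}$ and $\bar g=\frac12(g_++g_-)$. Concavity gives
$G\geq\bar g$. Since $k\geq2$, \eqref{eq:sqrtF} implies
\[
|f_+-f_-||X|\leq Cr\bar g^{\,k-1}|X|\leq CrG^{k/2}|X|\leq Cr\an X.
\]
Also $\frac12(f_++f_-)\leq\bar g^k+Cr^2$. Therefore \eqref{eq:oddeven} yields
$G^k-\bar g^k\leq C(e^2+r^2)$. Finally, $g_0\geq\bar g-Cr^2$, and
\eqref{eq:garding} gives
\[
a:(\bar M-M_0)\leq kG^{k-1}(G-g_0)
\leq k(G^k-\bar g^k)+C r^2\leq C(e^2+r^2).
\]
Combining this with \eqref{eq:below}, we obtain
\[
\frac c\delta e^2+\frac{c\delta}{T^2}r^2\leq C(e^2+r^2).
\]
As $r>0$, this is impossible if first $\delta$ and then $T_0$ are small.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:main}}\label{sec:higher}

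We shall fix a small $\delta\leq\delta_1$, depending only on $\Omega$, $F$ and
$K$. By Proposition~\ref{prop:lower} and the interior convergence in
\eqref{eq:approx}, we can choose $\delta_0,T_0$ so that condition (iii) implies
\begin{equation}\label{eq:small}
|\cN|\leq\delta\quad\text{in }\{d\leq T\}
\end{equation}
for all large $l$. By \eqref{eq:nonchar}, $M=D^2v$ then satisfies
\eqref{eq:regime} in this collar. On compact subsets of $\Omega$, all derivatives
of $v$ are bounded independently of $l$.

For a tensor field $S$, write $|DS|_a^2=a^{ij}\partial_iS\cdot\partial_jS$.
Subscripts on $M$ denote derivatives. Put
\[
E_j=|D(D^jv)|_a^2=\sum_{|I|=j-1}\an{M_I}^2,
\]
where $I$ runs over ordered tuples of indices. Differentiating the equation
gives
\begin{equation}\label{eq:diff}
Lv_I=a:M_I=f_I-\sum D^pF(M)[M_{I_1},\dots,M_{I_p}].
\end{equation}
The sum is over the partitions of $I$ into $p\geq2$ nonempty parts.

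We use the following observation twice. Let $\tau\leq T$ be small, let $Q$ and
$R$ be smooth functions, and suppose that
\begin{equation}\label{eq:test}
\log Q+R+\frac{d^2}{8\tau^2}
\end{equation}
has a local maximum at a point with $0<d<\tau$ and $Q>0$. There
$|D\log Q|_a^2\leq2|DR|_a^2+a(\nu,\nu)/(8\tau^2)$, while
$L(d^2)\geq2a(\nu,\nu)-C\tau$. Hence
\begin{equation}\label{eq:max}
0\geq\frac{LQ}Q+LR-2|DR|_a^2+\frac{c_0}{16\tau^2}.
\end{equation}

\subsection{Third derivatives}

We first derive a closed system for $\cN$. By \eqref{eq:diff}, $a:M_i=f_i$. By
\eqref{eq:sqrtF},
\begin{equation}\label{eq:Df}
|Df||X|\leq C\an X\qquad(X\in\Sym(N)).
\end{equation}
Thus \eqref{eq:structure} and \eqref{eq:diff} give $|LD^2v|\leq C(1+E_2)$. The
entries of $\cN$ are linear in $Dv$ and $D^2v$, with smooth coefficients, so
\begin{equation}\label{eq:LN}
|L\cN|+|D\cN|_a^2\leq C(1+E_2).
\end{equation}

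Conversely, let $\alpha$ run over an orthonormal basis of $\nu^\perp$. Apply
\eqref{eq:normal1} twice, using the symmetry of $D^3v$ in between:
\[
E_2\leq C+C\sum_i|\Pi M_i\sqrt a|^2
=C+C\sum_\alpha\an{M_\alpha}^2
\leq C+C\sum_\alpha|\Pi M_\alpha\sqrt a|^2.
\]
The last sum equals $a^{ij}(\Pi M_i\Pi):(\Pi M_j\Pi)$. Since
$\partial_i\cN=\Pi M_i\Pi+O(1)$, we conclude that
\begin{equation}\label{eq:closed}
E_2\leq C(1+|D\cN|_a^2).
\end{equation}
For small $\delta$, it follows from \eqref{eq:small}, \eqref{eq:LN} and
\eqref{eq:closed} that
\begin{equation}\label{eq:LN2}
L|\cN|^2\geq cE_2-C.
\end{equation}

By \eqref{eq:barrier}, \eqref{eq:LN} and \eqref{eq:LN2}, we can choose $C$ and
then $C_T$ so that the functions $\pm\cN_{ij}+C|\cN|^2+C_T\rho$ are subsolutions
in the collar and nonpositive on its boundary. Hence $|\cN|\leq C_Td$, and
$D\cN$ is bounded on $\partial\Omega$. By \eqref{eq:closed} and
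\eqref{eq:normal2}, $D^3v$ is bounded on $\partial\Omega$, independently of $l$.

To extend this bound to the interior, let $Q=|D^3v|^2$. From
\eqref{eq:structure} and \eqref{eq:Df},
\[
\begin{aligned}
|D^2F[M_{ij},M_h]|&\leq CE_3^{1/2}(1+E_2)^{1/2}+C(1+E_2)Q^{1/2},\\
|D^3F[M_i,M_j,M_h]|&\leq C(1+E_2)Q^{1/2}.
\end{aligned}
\]
Also $|D^3f|\leq C(1+Q^{1/2})$. Where $Q\geq1$, \eqref{eq:diff} therefore gives
\[
LQ=2E_3+2D^3v\cdot LD^3v\geq-C(1+E_2)Q.
\]
Take $R=A|\cN|^2$ in \eqref{eq:test}. At an interior maximum with $Q\geq1$,
\eqref{eq:max} becomes
\[
0\geq-C(1+E_2)+A(cE_2-C)-CA^2\delta^2(1+E_2)+\frac{c_0}{16\tau^2}.
\]
The constants here do not depend on $\delta$ or $T$. We fix $A$ large, then
$\delta\leq1/A$, and finally $\tau$ small. The inequality then fails. Since $Q$
is bounded on $\partial\Omega$ and on $\{d\geq\tau\}$, we obtain
$\|v\|_{C^3(\ov\Omega)}\leq C_T$.

\subsection{Higher derivatives}

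Let $m\geq4$, and suppose that $v$ is bounded in $C^{m-1}(\ov\Omega)$. Constants
may now depend on $m$ and $T$. Since $D^3v$ is bounded, \eqref{eq:structure} and
\eqref{eq:Df} give $|D^2F[X,M_i]|\leq C\an X$. Hence \eqref{eq:diff} implies
\begin{equation}\label{eq:orders}
\begin{gathered}
|LD^{m-2}v|\leq C,\qquad |LD^{m-1}v|\leq C(1+E_{m-1}^{1/2}),\\
|LD^mv|\leq C\bigl(1+|D^mv|+E_{m-1}+E_m^{1/2}\bigr).
\end{gathered}
\end{equation}
A term with two derivatives of order $m$ occurs only when $m=4$. It has the form
$D^2F[M_{ij},M_{pq}]$, and \eqref{eq:structure} bounds it by $C(E_3+|D^4v|)$.

Let $Q=|D^mv|^2$ and $R=\varepsilon|D^{m-1}v|^2$. For a fixed small
$\varepsilon>0$, and where $Q\geq1$, \eqref{eq:orders} yields
\[
\frac{LQ}Q\geq-C-CQ^{-1/2}E_{m-1},\qquad
LR-2|DR|_a^2\geq\frac\varepsilon2E_{m-1}-C.
\]
For small $\tau$, \eqref{eq:max} bounds $Q$ at any interior maximum of
\eqref{eq:test}. Thus
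\begin{equation}\label{eq:reduce}
K_m:=\max_{\ov\Omega}|D^mv|\leq C\Bigl(1+\max_{\partial\Omega}|D^mv|\Bigr).
\end{equation}

For the boundary estimate, let $Z_i=\Pi e_i\cdot D$ and
$\varphi=Z_{i_1}\cdots Z_{i_{m-1}}v$. This function is bounded, vanishes on
$\partial\Omega$, and satisfies $|L\varphi|\leq C(1+K_m)$. For small $s$, the
function $\chi=2d/s-d^2/s^2$ satisfies $L\chi\leq-c_0/s^2$ in $\{d<s\}$. By
comparison, $|\varphi|\leq C(1+s^2K_m)\chi$ there. Therefore
\[
|D\varphi|\leq C(s^{-1}+sK_m)\quad\text{on }\partial\Omega.
\]
This bounds the components of $D^mv$ with at most one normal index. The other
components obey the same bound by induction on the number of normal indices,
because $|LD^{m-2}v|\leq C$ and $a(\nu,\nu)\geq c_0$. Taking $s$ small in
\eqref{eq:reduce} gives $K_m\leq C$.

Hence $u_l$ is bounded in $C^m(\ov\Omega)$ for every $m$, and
$u\in C^\infty(\ov\Omega)$. Theorem~\ref{thm:main} is proved.\qed

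\section{Proof of Theorem~\ref{thm:complex}}\label{sec:complex}

From now on, $\KK=\CC$. In both cases we show that $\cN[u]\geq-o(1)\Pi$ as
$d\to0$, and then apply Theorem~\ref{thm:main}.

\subsection{Strongly pseudoconvex domains with $k<n$}\label{sec:nondeg}

Write $X=(y,t)\in\R^{N-1}\times[0,\infty)$. By a \emph{half-space solution} we
mean a function $U$ with Lipschitz gradient on this set such that
$D^2U\in\ov\Gamma$ and $F(D^2U)=0$ almost everywhere. This class is closed under
$C^1_{\rm loc}$ limits with a common Hessian bound. Indeed, $\ov\Gamma$ is convex,
and $F(D^2U)$ is a linear combination of minors of $D^2U$, which are weakly
continuous.

\begin{lemma}\label{lem:liouville}
Let $k<n$, and let $B\in\Sym(N-1)$ have positive trace on every complex line in
$\{t=0\}$. Let $U$ be a half-space solution with $DU(0)=0$. Suppose that
$V=U-\frac12B(y,y)$ vanishes at $t=0$ and is concave in $y$. Then $U$ is a
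quadratic polynomial, and $a(D^2U)>0$.
\end{lemma}

\begin{proof}
If $M$ has tangential block $B$, then $a(M)(e_N,e_N)>0$ and $H(M)$ has rank at
least $n-1\geq k$. By \eqref{eq:rankone}, for each $b\in\R^{N-1}$ there is a
unique $c_b$ such that
\[
Q_b=\tfrac12B(y,y)+t\,b\cdot y+\tfrac12c_bt^2
\]
satisfies $F(D^2Q_b)=0$. If $D^2Q_b\in\ov\Gamma$, then $a(D^2Q_b)>0$, by the
description of degenerate matrices recalled in the proof of
Lemma~\ref{lem:structure}.

The function $\psi=V_t(\cdot,0)$ is concave and Lipschitz, and
$|V-t\psi|\leq Ct^2$. Let $\psi_\infty(y)=\lim_{R\to\infty}\psi(Ry)/R$. The slope
of $V(\cdot,t)$ at infinity in the direction $e$ is $t\psi_\infty(e)$. Concavity
gives
\begin{equation}\label{eq:slope}
\partial_eV\geq t\psi_\infty(e)\qquad(e\in\R^{N-1}).
\end{equation}
Let $\tilde U=\frac12B(y,y)+\tilde V$ be a subsequential limit of $R^{-2}U(RX)$ as
$R\to\infty$. It satisfies the hypotheses of the lemma and \eqref{eq:slope}, and
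$\tilde V_t(\cdot,0)=\psi_\infty$.

Choose $e\neq0$ at which $\psi_\infty$ is differentiable, and put
$b=D\psi_\infty(e)$. By homogeneity, $\psi_\infty(e)=b\cdot e$ and
\[
\psi_\infty(y+Re)-b\cdot(y+Re)\longrightarrow0\qquad(R\to\infty).
\]
Hence $h=\tilde V-t\,b\cdot y$ is nondecreasing along $e$, and $h(y+Re,t)$
increases to a limit $h_\infty$ with $|h_\infty|\leq Ct^2$. Being bounded and
concave in $y$, this limit depends only on $t$. The function
$\frac12B(y,y)+t\,b\cdot y+h_\infty(t)$ is a limit of translates of $\tilde U$
modulo affine functions. It is therefore a half-space solution, and it must equal
$Q_b$.

We have proved that $D^2Q_b\in\ov\Gamma$ and $\tilde U\leq Q_b$. By
\eqref{eq:garding}, $\tilde U-Q_b$ is a subsolution of the uniformly elliptic
operator $a(D^2Q_b):D^2$. It vanishes at the origin together with its gradient.
The Hopf lemma and the strong maximum principle give $\tilde U=Q_b$. Thus
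$\psi_\infty(y)=b\cdot y$. Applying \eqref{eq:slope} in opposite directions, we
obtain $D_yV=tb$. The equation now gives $U=Q_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}\textup{(i)}]
Let $x^j\in\Omega$ satisfy $r_j=d(x^j)\to0$. By a translation and a unitary map,
place the nearest boundary point at the origin, with inner normal $e_N$. Set
\[
U^j(X)=r_j^{-2}\bigl(u(r_jX)+\alpha_jr_jt\bigr),\qquad
\alpha_j=|Du(0)|\in[c,C].
\]
These functions have uniformly bounded Hessians and solve
\begin{equation}\label{eq:rescaled}
F(D^2U^j)=\lambda r_j^k(\alpha_jt-r_jU^j)^k.
\end{equation}
A subsequence converges in $C^1_{\rm loc}$ to a half-space solution $U$ with
$DU(0)=0$ and $U(y,0)=\frac12B(y,y)$. Here $B$ is the limit of $u_\nu D^2d$ at the
chosen boundary points. Strong pseudoconvexity gives the hypothesis on $B$ in
Lemma~\ref{lem:liouville}, and Lemma~\ref{lem:upper} gives $D_y^2U\leq B$. Hence
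$D^2U$ is a constant matrix $\bar M$ with $a(\bar M)>0$.

We pass to Hessian convergence as in \cite[Section~3.3]{QY}. Savin's theorem
\cite[Theorem~1.3]{Savin} concerns operators $\mathcal F(M,z,X)$ that are
nondecreasing in $M$, satisfy $\mathcal F(0,0,X)=0$, and are $C^2$ and uniformly
elliptic for $(M,z)$ near zero. It gives an interior $C^{2,\beta}$ bound for every
solution that is small enough in $L^\infty$. The bound and the smallness
threshold depend only on these structural data.

Work in $B_{1/2}(e_N)$. Since $a(\bar M)>0$, the implicit function theorem gives
solutions $V^j$ of \eqref{eq:rescaled} with boundary values $U$ and $V^j\to U$ in
$C^{4,1/2}$. They satisfy $D^2V^j\in\Gamma$ for large $j$, because
$\sigma_i(H(\bar M))>0$ for $i<k$. For $f>0$, let $s(M,f)$ be the unique number
$s$ with $M-sI\in\Gamma$ and $F(M-sI)=f$. This function is nondecreasing in $M$.
It extends smoothly to a neighborhood of $(\bar M,0)$, where it is uniformly
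elliptic. The operators
\[
\mathcal F^j(M,z,X)
=s\bigl(D^2V^j+M,\ \lambda r_j^k(\alpha_jt-r_j(V^j+z))^k\bigr),\qquad|z|\leq1,
\]
thus satisfy Savin's hypotheses with common constants. The solutions $U^j-V^j$
tend to zero uniformly, and hence in $C^2$ near $e_N$. Therefore
$D^2U^j(e_N)\to\bar M$. Since $\bar M$ has tangential block $B$, it follows that
$\cN[u](x^j)\to0$. The sequence was arbitrary, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The Monge--Amp\`ere equation in $\CC^2$}\label{sec:C2}

Let $k=n=2$, and take $\rho$ uniformly convex. The function $\phi=-\log(-u)\geq0$
satisfies
\begin{equation}\label{eq:phi}
F(D^2\phi-D\phi\otimes D\phi)=\lambda,\qquad
D^2\phi-D\phi\otimes D\phi\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:convex}
We have $D^2\phi>0$ in $\Omega$.
\end{lemma}

\begin{proof}
We use the convex envelope method of \cite{ALL}. Let $\hat\phi$ be the convex
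envelope of $\phi$. The function $\phi+\log(-\rho)$ is Lipschitz on $\ov\Omega$.
Also, $-\log(-\rho)$ exceeds its tangent plane at $x$ by at least
$c|x'-x|^2/|\rho(x)|$ at every $x'\in\Omega$. It follows that
$0\leq\phi-\hat\phi\leq C|\rho|$. Hence $\phi-\hat\phi$ attains its maximum $m$ in
$\Omega$.

We claim that $\hat\phi$ is a viscosity supersolution of \eqref{eq:phi}. Let
$\chi\in C^2$ touch $\hat\phi$ from below at $x$, with $y=D\chi(x)$ and
$D^2\chi(x)-y\otimes y\in\Gamma$. Since $\phi\to\infty$ at the boundary, there is
a convex combination $x=\sum\mu_ix_i$ with $x_i\in\Omega$ and
$\hat\phi(x)=\sum\mu_i\phi(x_i)$. The function
$\sum\mu_i\phi(x_i')-\chi(\sum\mu_ix_i')$ has a local minimum at $(x_i)$. Thus
$D\phi(x_i)=y$, and for every $\varepsilon>0$,
\[
D^2\chi(x)\leq\Bigl(\sum\mu_iP_i\Bigr)^{-1},\qquad
P_i=(D^2\phi(x_i)+\varepsilon I)^{-1}.
\]
Here $D^2\phi(x_i)\geq0$, because $\phi$ has a supporting plane at $x_i$. Each
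$P_i$ belongs to $\mathcal S(y,\lambda+C\varepsilon)$. Lemma~\ref{lem:inverse} and
monotonicity give $F(D^2\chi(x)-y\otimes y)\leq\lambda+C\varepsilon$, which proves
the claim.

The smooth solution $\phi-m$ touches $\hat\phi$ from below, and the equation is
elliptic along it. By the strong maximum principle, $\hat\phi=\phi-m$. Hence
$\phi$ is convex.

We now use the constant rank theorem of Bian and Guan \cite[Theorem~1.2]{BG}. Let
$\mathcal F(M,y)$ be smooth and elliptic along a smooth convex solution of
$\mathcal F(D^2\phi,D\phi)=0$ in a domain. Suppose that $\mathcal F(0,y)\neq0$ and
that $\{P>0:\mathcal F(P^{-1},y)\leq0\}$ is convex for each $y$. Then $D^2\phi$
has constant rank. By Lemma~\ref{lem:inverse}, this applies to
$\mathcal F(M,y)=F(M-y\otimes y)-\lambda$, for which $\mathcal F(0,y)=-\lambda$.
Since $D\phi(\Omega)=\R^4$, Sard's theorem shows that the rank is four.
\end{proof}

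\begin{proof}[Proof of Theorem~\ref{thm:complex}\textup{(ii)}]
By Lemma~\ref{lem:convex}, the map $x\mapsto y=D\phi(x)$ is a diffeomorphism onto
$\R^4$. The Legendre transform $\phi^*$ is smooth, and
$P=D^2\phi^*(y)=D^2\phi(x)^{-1}$. For $R\in U(2)$, unitary invariance of
\eqref{eq:phi} gives $D^2(\phi^*\circ R)(y)\in\mathcal S(y,\lambda)$. This set is
convex, and $P$ lies on its boundary. Differentiating its defining function at
$P$, we obtain
\begin{equation}\label{eq:subsolution}
\cL(\phi^*\circ R-\phi^*)\geq0,\qquad
\cL=b^{ij}\partial_{y_iy_j},\qquad b=D^2\phi\;a\;D^2\phi,
\end{equation}
where $a=a(D^2u(x))$.

\medskip
\noindent\emph{The coefficients at infinity.}
Let $\theta=y/|y|$ and $\Pi_\theta=I-\theta\otimes\theta$. Write $M=D^2u(x)$,
$H=H(M)$ and $A=a(\theta,\theta)>0$. Let $e$ be a unit vector orthogonal to
$\theta$ and $J\theta$. Since $2a$ is the cofactor matrix of $H$,
\[
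M(e,e)+M(Je,Je)=2H(e,e)=4A.
\]
The form $M$ is bounded, and it is nonnegative on $\theta^\perp$ because $\phi$ is
convex. Hence $|\Pi_\theta Me|^2\leq CA$, and likewise for $Je$. Since $H\geq0$,
we also have $H(e,\theta)^2\leq CA$. The identity
\[
M(e,\theta)=2H(e,\theta)-M(Je,J\theta)
\]
now gives $|Me|^2\leq CA$. The form $a$ is bounded, and it equals $A|\cdot|^2$ on
$\CC\theta$. Therefore
\[
|M\sqrt a|^2\leq CA.
\]
For large $|y|$, the quantities $|y|$, $1/|u|$ and $1/d$ are comparable. Since
$D^2\phi=M/|u|+y\otimes y$, we obtain
\[
b(\theta,\theta)\geq cA|y|^4,\qquad \tr(\Pi_\theta b\Pi_\theta)\leq CA|y|^2.
\]
Consequently, there is $R_0$ such that, for $|y|\geq R_0$ and every smooth
function $\chi$ that is positively homogeneous of degree one,
\begin{equation}\label{eq:Lbounds}
\cL|y|^{1/2}\leq-cA|y|^{5/2},\qquad
|\cL\chi|\leq CA|y|\,\|\chi\|_{C^2(S^3)}.
\end{equation}
No lower bound for $A$ has been used.

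\medskip
\noindent\emph{Second differences.}
Let $h$ be the support function of $\Omega$, which is smooth away from the
origin, and put $\psi=\phi^*-h$. Then $\psi\leq0$. Testing the definition of
$\phi^*(y)$ at inner distance $1/|y|$ from the support point gives
$\psi\geq-\log|y|-C$ for large $|y|$.

For $Z\in\mathfrak{su}(2)$ with $Z^2=-I$ and $0<\tau\leq1$, define
\[
\Delta_\tau\psi=\tau^{-2}
\bigl(\psi\circ e^{\tau Z}+\psi\circ e^{-\tau Z}-2\psi\bigr).
\]
By \eqref{eq:subsolution} and \eqref{eq:Lbounds},
\[
\cL\Delta_\tau\psi\geq-\cL\Delta_\tau h\geq-CA|y|\qquad(|y|\geq R_0).
\]
On $|y|=R_0$, we have $\Delta_\tau\psi\leq C$. Both constants are independent of
$\tau$ and $Z$. Thus, for a large constant $C_1$ with the same independence, the
function $\Delta_\tau\psi-C_1|y|^{1/2}$ is a strict subsolution in $|y|>R_0$ and
is nonpositive on $|y|=R_0$. For each fixed $\tau$, it tends to $-\infty$ at
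infinity. It is therefore nonpositive. Letting $\tau\to0$, we obtain
\[
D^2\psi(Zy,Zy)\leq y\cdot D\psi+C_1|y|^{1/2}\leq C_1|y|^{1/2},
\]
because $y\cdot D\psi=x\cdot y-h(y)\leq0$. The vectors $Z\theta$ fill the unit
sphere of $\theta^\perp$. Hence, as forms on $\theta^\perp$,
\[
|y|P\leq D^2h(\theta)+C_1|y|^{-1/2}I.
\]

On $\theta^\perp$, the inverse of $D^2h(\theta)$ is the second fundamental form
$\mathrm{II}_\theta$ of $\partial\Omega$ at the point with outer normal $\theta$.
The restriction of $P^{-1}$ to a subspace dominates the inverse of the
restriction of $P$. Since $M=|u|P^{-1}$ on $\theta^\perp$ and $|u||y|=|Du|$, it
follows that
\[
D^2u\geq|Du|\,\mathrm{II}_\theta-Cd^{1/2}I\quad\text{on }\theta^\perp.
\]
Finally, $\theta=-\nu+O(d)$ and $u_\nu D^2d=|Du|\,\mathrm{II}_\theta+O(d)$. Thus
$\cN[u]\geq-Cd^{1/2}\Pi$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{remark}
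The restriction $n=2$ is essential in Lemma~\ref{lem:inverse}. For $k=n\geq3$,
the term $1/H_{11}$ becomes the reciprocal of a determinant of size $n-1$. It is
then homogeneous of degree $n-1$ in $P$, and is no longer concave.

For $\KK=\R$ and $k<n$, the argument of Section~\ref{sec:nondeg} applies with
$B>0$ and gives another proof of the smoothness theorem of \cite{QY}. For
$\KK=\R$ and $k=n$, Theorem~\ref{thm:main} and Savin's $C^2$ theorem
\cite{SavinBoundary} give another proof of the smoothness theorem of \cite{LS}.
\end{remark}

\end{document}
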